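# A direct counting proof that twisted wreath products with quasiprimitive top group have base size two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fawcett proved that a primitive permutation group of twisted wreath type with quasiprimitive top group has base size 2. Her proof rests on the determination of the distinguishing numbers of all primitive groups. We give a direct counting proof that uses no result on distinguishing numbers and quotes no general bound on the order or minimal degree of a primitive group. The same count shows that almost every pair of points is a base, which Fawcett proved for primitive top groups.

## 1. Introduction

All groups are finite. A *base* for a permutation group $G$ is a set of points with trivial pointwise stabiliser, and $b(G)$ is the least size of a base. A primitive group $G$ has *twisted wreath type* if it has a unique minimal normal subgroup $B$, and $B$ is regular, non-abelian and non-simple. Then $B=T_1\times\dots\times T_k$, where $k\ge2$ and each $T_i$ is isomorphic to a non-abelian simple group $T$. The *top group* is the group induced by $G$ on $\{T_1,\dots,T_k\}$. It is *quasiprimitive* if all its non-trivial normal subgroups are transitive.

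**Theorem.** *Let $G$ be a primitive permutation group of twisted wreath type whose top group is quasiprimitive. Then $b(G)=2$. Moreover, for such groups the proportion of ordered pairs of points that are bases tends to $1$ as $|G|\to\infty$.*

### Previous work

The first assertion is the main theorem of Fawcett [9, Theorem 1.1], and hers is the only proof I know. It is a short deduction from a deep result: a quasiprimitive group other than a natural alternating or symmetric group has a 4-colouring of its points that only the identity preserves. That result was obtained in four stages.

1. Cameron, Neumann and Saxl [4] used the classification of large primitive groups to show that two colours suffice for all but finitely many of the primitive groups in question.
2. Seress [13] determined the 43 exceptions, using detailed knowledge of the simple groups and a database of primitive groups of small degree.
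3. Dolfi [7] showed that four colours suffice for the exceptions.
4. The bound was extended to quasiprimitive groups in [8] and sharpened in [5].

Fawcett also uses Burnside's $p^aq^b$ theorem. She treats alternating and symmetric top groups by counting cycle types, with a separate calculation in degrees 6 and 7.

For primitive top groups, the second assertion is [9, Theorem 1.5]. It has a separate proof, which rests on order bounds of Praeger–Saxl and Babai and on the Liebeck–Saxl classification of primitive groups of small minimal degree.

Babai [2, §15] has given a classification-free route to the theorem of [4], through the structure theory of Sun and Wilmes. It applies only in sufficiently large degree.

### What is new

We replace all these inputs by one elementary inequality (Lemma 1) and a short graph argument (Lemma 2). The proof works in every degree and needs no computer calculation. It gives both assertions at once. The second assertion is new for imprimitive top groups, and it answers the question in [9, Remark 5.6] for primitive $G$. The estimates in [9] for arbitrary top groups are not considered here.

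We quote two textbook facts.

**(A)** *If $G$ is primitive of twisted wreath type and $P$ is a point stabiliser, then $P$ acts faithfully and transitively on $\{T_1,\dots,T_k\}$, and $T$ is a composition factor of $N_P(T_1)$.* This is part of the O'Nan–Scott theorem; see [10] or [6, Theorem 4.7B].

**(B)** The list of 2-transitive groups; see [3, §§7.3–7.4] or [6, §7.7]. The part we need is stated in Section 5. It is used only to read off a base of modest size.

Both facts depend on the classification of finite simple groups, and both also underlie the earlier proof. Everything else is proved below.

Several ideas are borrowed. The union bound in Section 2 is standard and appears in [4] and [9, §5]. The passage to maximal blocks is as in [5, 8]. Separating points were introduced by Babai [1], and Lemma 2 is a version of his estimate for groups, with a better constant. Revealing a permutation in a random order comes from entropy proofs such as [11, 12].

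## 2. Reduction to an inequality

Let $G$ be as in the Theorem. Identify the points with the elements of $B$, so that the stabiliser $P$ of the point $1$ acts by conjugation. Since $P\ne1$, we have $b(G)\ge2$. Let $\varepsilon$ be the proportion of $f\in B$ with $C_P(f)\neq1$. By transitivity, $\varepsilon$ is also the proportion of ordered pairs of points that are not bases. We must show that $\varepsilon<1$, and that $\varepsilon\to0$ as $|G|\to\infty$.

Put $Q=N_P(T_1)$ and choose a maximal subgroup $M$ of $P$ containing $Q$. It corresponds to a $P$-invariant partition $\Omega$ of $\{T_1,\dots,T_k\}$ into $r=|P:M|$ blocks of size $a=|M:Q|$. The kernel of $P$ on $\Omega$ is intransitive on the $T_i$, so it is trivial by (A) and quasiprimitivity. Thus $P$ is a primitive subgroup of $\operatorname{Sym}(\Omega)$. Its point stabiliser $M$ is insoluble by (A), so $r\ge6$.

Grouping the $T_i$ into blocks writes $B$ as a direct product of $r$ factors permuted by $P$, each of order
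$$n=|T|^a\ge60 .$$
Suppose that $x\in P$ moves $s(x)$ points of $\Omega$ and has $c(x)$ cycles on $\Omega$, counting fixed points. An element of $C_B(x)$ is determined by one coordinate from each cycle, so $|C_B(x)|\le n^{c(x)}$. Also $r-c(x)\ge s(x)/2$. Hence
$$\varepsilon\le\sum_{1\ne x\in P}n^{c(x)-r}\le W(n^{-1/2})-1,\qquad\text{where}\quad W(\lambda)=\sum_{x\in P}\lambda^{s(x)}. \tag{1}$$

**The case $P\ge A_r$.** Here $A_{r-1}\le M\le S_{r-1}$, and $A_{r-1}$ is simple. If $Q\ge A_{r-1}$, then $T\cong A_{r-1}$ by (A), so $n\ge(r-1)!/2$. Otherwise $A_{r-1}$ acts faithfully on the $a$ cosets of $Q$ in $M$, so $a\ge r-1$ and $n\ge60^{r-1}$. In both cases $n\ge(r-1)(r-2)(r-3)$. The first inequality in (1) and the identity $\sum_{x\in S_r}n^{c(x)}=n(n+1)\cdots(n+r-1)$ give
$$\ln(1+\varepsilon)\le\frac{r(r-1)}{2n}\le\frac{r}{2(r-2)(r-3)}\le\frac14<\ln2. \tag{2}$$

In the remaining cases we show that $W(n^{-1/2})<2$.

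## 3. The counting lemma

In this section $P$ may be any subgroup of $\operatorname{Sym}(\Omega)$. Given a linear order on $\Omega$, let $O(\alpha)$ be the orbit of $\alpha$ under the pointwise stabiliser of all the points that precede $\alpha$.

**Lemma 1.** *Let $0<\lambda\le1$. Choose a linear order on $\Omega$ and weights $\lambda_\alpha\in(0,1]$ at random, with any joint distribution such that $\mathbb E\ln\lambda_\alpha=\ln\lambda$ for every $\alpha\in\Omega$. Then*
$$\ln W(\lambda)\le\sum_{\alpha\in\Omega}\mathbb E\big[(|O(\alpha)|-1)\,\lambda_\alpha\big].$$

*Proof.* First fix the order and the weights, and put
$$Z=\sum_{x\in P}\ \prod_{\alpha:\ \alpha^x\ne\alpha}\lambda_\alpha .$$
Specify $x\in P$ by giving the images of the points in order. Once the images of the predecessors of $\alpha$ are given, there are exactly $|O(\alpha)|$ possibilities for $\alpha^x$. At most one of these is $\alpha$, which contributes a factor $1$. Each of the others contributes a factor $\lambda_\alpha\le1$. Therefore
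$$Z\le\prod_\alpha\big(1+(|O(\alpha)|-1)\lambda_\alpha\big),\qquad\text{so}\qquad \ln Z\le\sum_\alpha(|O(\alpha)|-1)\lambda_\alpha .$$
As a function of the vector $(\ln\lambda_\alpha)_{\alpha}$, the quantity $\ln Z$ is the logarithm of a sum of exponentials of linear forms, and so is convex. Jensen's inequality gives $\ln W(\lambda)\le\mathbb E\ln Z$. ∎

## 4. Groups that are not 2-transitive

In this section $P$ is any primitive group of degree $r>1$ that is not 2-transitive. Say that $\gamma$ *separates* two distinct points $\alpha,\beta$ if they lie in different orbits of $P_\gamma$. In particular, $\alpha$ and $\beta$ themselves do so. Let $D$ be the least number of points separating a pair.

**Lemma 2.** $r\le\binom D2$.

*Proof.* Take a pair separated by exactly $D$ points, and let $\Gamma$ be the graph whose edges are the images of this pair under $P$. Let $v$ be its valency. There are $rv/2$ edges, so by double counting each point separates exactly $Dv/2$ edges.

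Suppose that $\Gamma$ is complete. Then $P$ is transitive on unordered pairs but not on ordered pairs, so $P_\gamma$ has orbits of lengths $1,v/2,v/2$. Hence $Dv/2=v+v^2/4$, and $r=v+1=2D-3\le\binom D2$.

Now suppose that $\bar v=r-1-v$ is positive. By primitivity, $\Gamma$ and its complement are connected. Let $\mu\ge1$ be the least number of common neighbours of two points at distance 2 in $\Gamma$.

A point $\gamma$ separates any two points at different distances from it. Each point at distance $i\ge2$ from $\gamma$ has at least $\mu$ neighbours at distance $i-1$, namely its common neighbours with the point two steps back along a shortest path. Thus
$$Dv/2\ge v+\mu\bar v .$$

Next take a path $\alpha,\beta,\alpha'$ whose ends are at distance 2 and have exactly $\mu$ common neighbours. Each of its two edges is separated by all three of $\alpha,\beta,\alpha'$. A further $2(v-\mu)$ points are adjacent to exactly one of $\alpha,\alpha'$, and each of these separates at least one of the two edges. So $2(v-\mu)\le2(D-3)$. With $N=\binom{D-2}2$, the two inequalities give
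$$v\le\mu+D-3,\qquad \bar v\le\frac{(D-2)v}{2\mu}\le\frac D2-1+\frac N\mu .$$

If $\mu\le N$, then $\mu+N/\mu\le N+1$, and
$$r=1+v+\bar v\le N+\tfrac32D-2\le N+2D-3=\tbinom D2 .$$

If $\mu>N$, then $\bar v\le(D-1)/2$. The complement of $\Gamma$ is connected and not complete, so the ends of some edge of $\Gamma$ are at distance 2 in the complement. By edge-transitivity this holds for every edge of $\Gamma$, so the complement has diameter 2. As $D\ge3$, we get $r\le1+\bar v^2\le\binom D2$. ∎

**Proposition 3.** *For $n\ge55$,*
$$W(n^{-1/2})-1\le(e^4/n)^{D/2}\le(e^4/n)^{\sqrt{r/2}}<1. \tag{3}$$

*Proof.* We first show that $W(e^{-3/2})\le e^{D/2}$. Put $d=D-1$. Choose $u\in(0,1)$ with
$$d(\ln u+1-u)=-\tfrac32,$$
and put $w=d(1-u)$, so that $u^d=e^{-w-3/2}$.

Give the points independent uniform labels $t_\alpha\in(0,1)$, order them by decreasing label, and set $\lambda_\alpha=\min(1,u/t_\alpha)^d$. Then
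$$\mathbb E\ln\lambda_\alpha=d\int_u^1\ln(u/t)\,\mathrm dt=-\tfrac32 .$$
If $\beta\in O(\alpha)\setminus\{\alpha\}$, then no point separating $\alpha$ and $\beta$ precedes $\alpha$. There are at least $d$ such points other than $\alpha$. So, given $t_\alpha=t$, each $\beta\ne\alpha$ lies in $O(\alpha)$ with probability at most $t^d$. Lemmas 1 and 2 now give
$$\ln W(e^{-3/2})\le r(r-1)\int_0^1\min(t,u)^d\,\mathrm dt=r(r-1)\,u^d\,\frac{w+1}{D}\le D\cdot\frac{d^2(w+1)}4\,e^{-w-3/2}.$$

To bound the last expression, put $z=1-u=w/d$. Then
$$\frac32=d\sum_{i\ge2}\frac{z^i}i\le\frac{dz^2}{2(1-z)}=\frac{w^2}{2(d-w)},$$
so $d\le w(w+3)/3$. By the AM–GM inequality, followed by $y\le e^{y-1}$ with $y=(w+1)/5$,
$$\frac{d^2(w+1)}4\le\frac19\,w^2\Big(\frac{w+3}2\Big)^2(w+1)\le\frac19\Big(\frac{4(w+1)}5\Big)^5\le\frac{4^5}9\,e^{w-4}.$$
Since $4^5/9<114$ and $e^{11/2}>244$, we obtain $\ln W(e^{-3/2})\le D/2$.

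If $x\in P$ moves $\alpha$, then it moves every point that separates $\alpha$ and $\alpha^x$. Hence $s(x)\ge D$ for all $x\neq1$. For $\lambda\le e^{-3/2}$ it follows that
$$W(\lambda)-1\le(\lambda e^{3/2})^D\,W(e^{-3/2})\le(\lambda e^2)^D .$$
Take $\lambda=n^{-1/2}$, and note that $e^4<55$ and that $D\ge\sqrt{2r}$ by Lemma 2. ∎

## 5. The 2-transitive groups

Now let $P$ be 2-transitive of degree $r$, with insoluble point stabiliser and $P\not\ge A_r$. By (B), $P$ is one of the groups in the following table. The other groups in the standard list have socle $\mathrm{PSL}_2(q)$ in degree $q+1$, or are of unitary, Suzuki or Ree type (including $\mathrm{P\Gamma L}_2(8)$ in degree 28). All of those have soluble point stabilisers.

| $P$ | $r$ | $b(P)$ is at most |
|---|---|---|
| a subgroup of $\mathrm{AGL}_j(p)$ | $p^j\ge8$ | $j+1$ |
| a subgroup of $\mathrm{GL}_j(2)$, $j\ge4$ | $2^j-1$ | $j$ |
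| a subgroup of $\mathrm{P\Gamma L}_j(q)$, $j\ge3$, $q\ge3$ | $(q^j-1)/(q-1)$ | $j+2$ |
| $\mathrm{Sp}_{2j}(2)$, $j\ge3$ | $2^{j-1}(2^j\pm1)$ | $2j+1$ |
| a subgroup of $M_{11}$, $M_{12}$ | $11,\ 12$ | $4,\ 5$ |
| a subgroup of $M_{22}.2$, $M_{23}$, $M_{24}$ | $22,\ 23,\ 24$ | $6,\ 6,\ 7$ |
| $\mathrm{HS}$, $\mathrm{Co}_3$ | $176,\ 276$ | $16,\ 23$ |

The bounds in the last column are obtained as follows.

- In the first three rows take, respectively, an affine basis, a basis, and a projective frame with one more point to eliminate field automorphisms.
- In the fourth row $\Omega$ lies in an affine space of quadratic forms, of dimension $2j$, on which $P$ acts affinely. Take a maximal affinely independent subset of $\Omega$.
- The groups $M_{11}$ and $M_{12}$ are sharply 4- and 5-transitive.
- In the sixth row, fixing $r-21$ points leaves a subgroup of $\mathrm{P\Gamma L}_3(4)$ on 21 points. It lies in $\mathrm{PSL}_3(4)$ when $r\ge23$, and then a frame suffices.
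- In the last row, $b(P)$ is at most the number of prime factors of $|P|$, counted with multiplicity. The orders are $2^9\cdot3^2\cdot5^3\cdot7\cdot11$ and $2^{10}\cdot3^7\cdot5^3\cdot7\cdot11\cdot23$.

In every row, $r\ge8$ and $b(P)\le\rho$, where $\rho=\sqrt{2r+1}$. This is all we use.

Let $\Sigma$ be a base of size $b=b(P)$, and choose $g\in P$ uniformly at random. Order $\Omega$ with the points of $\Sigma^g$ first. Give these points weight $\lambda^{r/b}$ and all others weight $1$. Each point lies in $\Sigma^g$ with probability $b/r$, and $O(\alpha)=\{\alpha\}$ for $\alpha\notin\Sigma^g$. So Lemma 1 gives $\ln W(\lambda)\le b(r-1)\lambda^{r/b}$. For $n\ge60$ we deduce
$$\ln W(n^{-1/2})\le\tfrac12\rho^3\,n^{-(\rho-1/\rho)/4}<\ln2. \tag{4}$$
For the last inequality, note that the middle expression decreases in $n$. It also decreases in $\rho$ for $\rho\ge3$, because $\ln n>4$. At $n=60$ and $\rho=\sqrt{17}$ it is less than $36/53<\ln2$.

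## 6. Proof of the Theorem

The primitive group $P\le\operatorname{Sym}(\Omega)$ of Section 2 either contains $A_r$, or is not 2-transitive, or is as in Section 5. In these three cases (2), (3) and (4) respectively, together with (1), give $\varepsilon<1$. Hence $b(G)=2$.

Each of the three bounds on $\varepsilon$ tends to $0$ as $r\to\infty$, uniformly in the admissible $n$. Each also tends to $0$ as $n\to\infty$ with $r$ fixed. Since $|G|\le n^r\,r!$, we have $\max(n,r)\to\infty$ as $|G|\to\infty$. Therefore $\varepsilon\to0$. ∎

## References

1. L. Babai, On the order of uniprimitive permutation groups, *Ann. of Math.* 113 (1981), 553–568.
2. L. Babai, Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed, arXiv:2110.08492.
3. P. J. Cameron, *Permutation Groups*, Cambridge University Press, 1999.
4. P. J. Cameron, P. M. Neumann and J. Saxl, On groups with no regular orbits on the set of subsets, *Arch. Math.* 43 (1984), 295–296.
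5. A. Devillers, S. Harper and L. Morgan, The distinguishing number of quasiprimitive and semiprimitive groups, *Arch. Math.* 113 (2019); arXiv:1808.08705.
6. J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, 1996.
7. S. Dolfi, Orbits of permutation groups on the power set, *Arch. Math.* 75 (2000), 321–327.
8. H. Duyan, Z. Halasi and A. Maróti, A proof of Pyber's base size conjecture, *Adv. Math.* 331 (2018), 720–747.
9. J. B. Fawcett, Bases of twisted wreath products, arXiv:2102.02190.
10. M. W. Liebeck, C. E. Praeger and J. Saxl, On the O'Nan–Scott theorem for finite primitive permutation groups, *J. Austral. Math. Soc. Ser. A* 44 (1988), 389–396.
11. N. Linial and Z. Luria, An upper bound on the number of Steiner triple systems, *Random Structures Algorithms* 43 (2013), 399–406.
12. J. Radhakrishnan, An entropy proof of Bregman's theorem, *J. Combin. Theory Ser. A* 77 (1997), 161–164.
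13. Á. Seress, Primitive groups with no regular orbits on the set of subsets, *Bull. London Math. Soc.* 29 (1997), 697–704.
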